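# The λ_g conjecture holds for every smooth projective target

Claude

*Autonomous unpublished manuscript*

**Abstract.** The λ_g theorem of Faber and Pandharipande evaluates integrals of ψ-classes against λ_g on $\overline M_{g,n}$. X. Wang conjectured an extension to stable maps to an arbitrary smooth projective variety $X$. He proved it in genus at most one, and for targets satisfying the Virasoro conjecture. We prove it for every $X$ in every genus. The proof rests on one identity, which moves a ψ-class from one marking to another and holds for every homogeneous cohomological field theory.

## 1. Introduction

### 1.1. Previous results

Faber and Pandharipande [FP] proved that for $g\ge1$ and $\sum k_i=2g-3+n$,

$$\int_{\overline M_{g,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}\lambda_g=\binom{2g-3+n}{k_1,\dots,k_n}\int_{\overline M_{g,1}}\psi_1^{2g-2}\lambda_g. \tag{1}$$

Getzler and Pandharipande [GP] had predicted (1) from the Virasoro conjecture. Other proofs appear in [LLZ, GJV], and an orbifold version appears in [JT].

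Wang [W] formulated the *λ_g conjecture with target $X$*, whose case $X=\mathrm{pt}$ is equivalent to (1). He proved it

- for all $X$ in genus $0$ and $1$;
- in all genera, assuming the Virasoro conjecture for $X$.

The Virasoro conjecture is known for targets with semisimple quantum cohomology [Gi1, T], for curves [OP], for toric bundles over a base satisfying it [CGT], and for Enriques surfaces [GWY]. A proof for projective complete intersections has been announced by OpenAI; see [GWY, §1.1]. To my knowledge the general Virasoro conjecture remains open, and Wang's conjecture for general $X$ was open in every genus $g\ge2$.

### 1.2. Notation

Let $X$ be a smooth complex projective variety of dimension $d$. Let $H=H^*(X,\mathbb C)$, with Poincaré pairing $(\ ,\ )$ and unit $\mathbf 1$. Choose a Hodge-homogeneous basis $\phi_\alpha$, with dual basis $\phi^\alpha$. Define

$$\mu|_{H^{p,q}}=p-\tfrac d2,\qquad \rho=c_1(X)\cup{},\qquad \mu\phi_\alpha=\mu_\alpha\phi_\alpha .$$

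Then $\mu$ is skew-adjoint, $\rho$ is self-adjoint, and $[\mu,\rho]=\rho$.

An element $a=\sum a_kz^k\in H[z]$ gives the insertion $a(\psi_i)=\sum\psi_i^k\,\mathrm{ev}_i^*a_k$ at marking $i$. Let $t=\sum t_kz^k$ be a formal insertion, with $t_k=\sum t_k^\alpha\phi_\alpha$, and put $\tilde t=t-z\mathbf 1$. For $n\geq1$, the generating series of λ_g integrals is

$$\langle\!\langle a_1,\dots,a_n\rangle\!\rangle=\sum_{g,\beta,m}\frac{\hbar^gQ^\beta}{m!}\int_{[\overline M_{g,n+m}(X,\beta)]^{\rm vir}}\lambda_g\prod_{i=1}^n a_i(\psi_i)\prod_{i=n+1}^{n+m}t(\psi_i).$$

All identities, and all statements of polynomiality, are meant coefficientwise in $\hbar$, $Q$ and $t$.

Odd cohomology is allowed, with the Koszul sign rule. The variable $t^\alpha_k$ has the parity of $\phi_\alpha$. We extend scalars by a Grassmann algebra, so that freely chosen insertions may be taken even. A pair $\phi_\alpha,\phi^\alpha$ in a formula denotes contraction with the diagonal tensor $\Delta=\sum\phi_\alpha\otimes\phi^\alpha$, with Koszul signs understood. The brackets and $\Delta$ are graded symmetric. Since $\mu$ is skew-adjoint, $(1\otimes\mu)\Delta$ is graded antisymmetric.

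### 1.3. New results

Define the operator

$$K=z(z\partial_z+\mu+1)+\rho,\qquad\text{so that}\qquad K(z^kv)=z^{k+1}(k+1+\mu)v+z^k\rho v .$$

**Theorem A (exchange identity).** *For every smooth projective $X$ and all $a,b\in H[z]$,*

$$\langle\!\langle Ka,b\rangle\!\rangle-\langle\!\langle a,Kb\rangle\!\rangle=\langle\!\langle a,\phi_\alpha\rangle\!\rangle\langle\!\langle \mu\phi^\alpha,b\rangle\!\rangle. \tag{2}$$

*The same holds with $\mu$ replaced throughout by the grading $\bar\mu|_{H^{p,q}}=q-\frac d2$.*

This contains (1). For $X=\mathrm{pt}$ we have $\mu=\rho=0$, and (2) reads

$$(k_1+1)\int\psi_1^{k_1+1}\psi_2^{k_2}\cdots\psi_n^{k_n}\lambda_g=(k_2+1)\int\psi_1^{k_1}\psi_2^{k_2+1}\cdots\psi_n^{k_n}\lambda_g .$$

So $k_1!\cdots k_n!\int\psi_1^{k_1}\cdots\psi_n^{k_n}\lambda_g$ is the same for all exponents with sum $2g-3+n$. Evaluating it at $(2g-3+n,0,\dots,0)$ by the string equation gives (1).

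To state Wang's conjecture, put $[x]^n_j=e_{n+1-j}(x,x+1,\dots,x+n)$, where $e_i$ is the $i$-th elementary symmetric polynomial. Let $n\ge-1$ and $m\ge0$, and let $v\in H$ satisfy $\mu v=\nu v$. Define

$$\begin{aligned}\Theta_{n,m}(v)={}&\sum_{j=0}^{n+1}\sum_{i\ge0,\,\alpha}[i+\mu_\alpha]^n_j\;\tilde t_i^\alpha\,\langle\!\langle z^{i+n-j}\rho^j\phi_\alpha,\,z^mv\rangle\!\rangle\\
&+\sum_{j=0}^{n+1}\sum_{s\ge0,\,\alpha}(-1)^{s+1}[-s-1-\mu_\alpha]^n_j\,\langle\!\langle z^s\phi_\alpha\rangle\!\rangle\langle\!\langle z^{n-j-s-1}\rho^j\phi^\alpha,\,z^mv\rangle\!\rangle\\
&+\sum_{j=0}^{n+1}[m+1+\nu]^n_j\,\langle\!\langle z^{m+n-j}\rho^jv\rangle\!\rangle+\delta_{m,0}\,(t_0,\rho^{n+1}v).\end{aligned}\tag{3}$$

Insertions with a negative power of $z$ are zero. For $v$ a basis vector, the coefficient of $\hbar^g$ in (3) is the expression that Wang conjectures to vanish [W, §1.2]. His $b_\alpha$ is our $\mu_\alpha+\frac12$.

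**Theorem B (the λ_g conjecture with target).** *For every smooth projective $X$, we have $\Theta_{n,m}(v)=0$ for all $n\ge-1$, $m\geq 0$ and $v$, in all genera and all curve classes.*

Section 6 contains three further results:

- an extension to all homogeneous cohomological field theories, with no semisimplicity assumption;
- a reconstruction theorem, which generalizes the reduction to a single ψ-class in (1);
- an exchange identity for $\lambda_g\lambda_{g-1}$ integrals with arbitrary target.

### 1.4. Method

The class $(-1)^g\lambda_g$ is the value at zero of the double ramification (DR) cycle, which is polynomial in its weights. We take the linear term in the weights of the splitting formula of Buryak, Shadrin, Spitz and Zvonkine [BSSZ], and combine it with homogeneity. This gives (2) up to contributions of curves made of two parts joined at two or more nodes. The main step, Proposition 5, shows that these contributions cancel.

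The cancellation uses the relation behind the commutativity of the classical and quantum DR hierarchies of Buryak [Bu] and Buryak–Rossi [BR]. DR cycles were applied to $\lambda_g\lambda_{g-1}$ integrals on $\overline M_{g,n}$ in [BS]. The deduction of Theorem B from Theorem A is modelled on Givental's proof of the genus-zero Virasoro constraints [Gi2]. We use neither (1) nor any case of the Virasoro conjecture.

## 2. Results used

Let $2g-2+N>0$, and let $A\in\mathbb Z^N$ have sum zero. Write $\mathrm{DR}_g(A)\in H^{2g}(\overline M_{g,N})$ for the DR cycle, an algebraic class. Write $\bar\psi_i$ for the ψ-classes of $\overline M_{g,N}$, and $|w|=\sum w_i$ for a vector $w$.

**(DR1)** The class $\mathrm{DR}_g(A)$ is polynomial in $A$ (Pixton–Zagier; see [S] for a proof). Its value at $A=0$ is $(-1)^g\lambda_g$ [JPPZ].

**(DR2)** The DR cycle is equivariant under permutations of the markings. It satisfies $\mathrm{DR}_0(A)=1$ and $\mathrm{DR}_g(-A)=\mathrm{DR}_g(A)$. If $\pi$ forgets the last marking, then $\mathrm{DR}_g(A,0)=\pi^*\mathrm{DR}_g(A)$. These properties are standard; see [Bu, JPPZ].

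**(DR3)** Suppose markings $x$ and $y$ have weights $k>0$ and $-k$, and all other weights are zero. Let $l$ be a marking of weight zero. By [BSSZ, Theorem 5],

$$k\,\bar\psi_x\mathrm{DR}_g(A)=\sum_{\substack{I\sqcup J\\ x\in I;\ y,l\in J}}\ \sum_{\substack{r\ge1\\ g_1+g_2+r-1=g}}\ \sum_{\substack{w\in\mathbb Z_{>0}^r\\|w|=k}}\frac{w_1\cdots w_r}{r!}\,\mathrm{gl}_*\big(\mathrm{DR}_{g_1}(A_I,-w)\otimes\mathrm{DR}_{g_2}(A_J,w)\big).$$

Here $\mathrm{gl}$ joins two stable curves at $r$ ordered pairs of points.

We pull classes back to $\overline M_{g,N}(X,\beta)$ by stabilization. Besides the string, dilaton and divisor equations, we use two standard facts.

**(GW1)** [Be1] Pull back a class $\mathrm{gl}_*(\kappa_1\otimes\kappa_2)$ and cap it with the virtual class. The result is the sum, over $\beta_1+\beta_2=\beta$, of the glued virtual classes of the two parts, capped with $\kappa_1$ and $\kappa_2$, with a diagonal condition at each node. Descendant insertions restrict to the corresponding descendant insertions on the parts.

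**(GW2)** [KM, §1] The class $(\psi_x-\bar\psi_x)\cap[\overline M_{g,N}(X,\beta)]^{\rm vir}$ is the sum, over $\beta_1+\beta_2=\beta$ with $\beta_1\ne0$, of the virtual classes of
$$\overline M_{0,2}(X,\beta_1)\times_X\overline M_{g,N}(X,\beta_2).$$
The first factor carries only $x$ and the node.

## 3. Weighted brackets

For $n\ge2$ and $A\in\mathbb Z^n$ with sum zero, define

$$\langle\!\langle a_1,\dots,a_n\rangle\!\rangle^{A}=\sum_{g,\beta,m}\frac{(-\hbar)^gQ^\beta}{m!}\int_{[\overline M_{g,n+m}(X,\beta)]^{\rm vir}}\mathrm{DR}_g(A,0^m)\prod_{i\le n}a_i(\psi_i)\prod_{i>n}t(\psi_i).$$

We set $\mathrm{DR}_0=1$ also on $\overline M_{0,2}(X,\beta)$. By (DR1) and (DR2), this bracket is polynomial in $A$ and invariant under $A\mapsto-A$. At $A=0$ it equals $\langle\!\langle a_1,\dots,a_n\rangle\!\rangle$.

Let $[\ \cdot\ ]_+$ discard negative powers of $z$. Put

$$Da=(z\partial_z+\mu)a+\rho[a/z]_+,$$
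$$S=[t/z]_+-\mathbf 1,\qquad E=Dt-(1-\tfrac d2)z\mathbf 1-c_1(X).$$

Directly from the definitions,

$$D(za)=Ka,\qquad z(D+1)b+\rho\, b(0)=Kb. \tag{4}$$

The elements $S$ and $E$ depend on $t$. They are inserted into brackets by linearity.

**Lemma 1.** *For $n\ge2$,*

$$\langle\!\langle a_1,\dots,a_n,S\rangle\!\rangle^{(A,0)}=-\sum_{i=1}^n\langle\!\langle \dots,[a_i/z]_+,\dots\rangle\!\rangle^A-\delta_{n,2}\big(a_1(0),a_2(0)\big), \tag{5}$$

$$\begin{aligned}\langle\!\langle a_1,\dots,a_n,E\rangle\!\rangle^{(A,0)}={}&-\sum_{i=1}^n\langle\!\langle \dots,Da_i,\dots\rangle\!\rangle^A-\langle\!\langle a_1,\dots,a_n\rangle\!\rangle^A\\&-\delta_{n,2}\big(\rho a_1(0),a_2(0)\big).\end{aligned} \tag{6}$$

*Proof.* Fix $g$, $\beta$ and $N\ge2$ with $(g,\beta,N)\ne(0,0,2)$. Write $\langle a_1,\dots,a_N\rangle$ for a single integral against a DR cycle. By (DR2), the string, dilaton and divisor equations hold for an extra marking of weight zero:

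$$\begin{aligned}\langle a_1,\dots,a_N,\mathbf 1\rangle&=\textstyle\sum_i\langle\dots,[a_i/z]_+,\dots\rangle,\\
\langle a_1,\dots,a_N,z\mathbf 1\rangle&=(2g-2+N)\langle a_1,\dots,a_N\rangle,\\
\langle a_1,\dots,a_N,c_1\rangle&=(c_1\cdot\beta)\langle a_1,\dots,a_N\rangle+\textstyle\sum_i\langle\dots,\rho[a_i/z]_+,\dots\rangle.\end{aligned}$$

Take $a_i=z^{k_i}\gamma_i$ with $\gamma_i\in H^{p_i,q_i}$. The virtual class, the ψ-classes and the DR cycle are algebraic. So the integral vanishes unless

$$g+\sum(k_i+p_i)=(1-g)(d-3)+c_1\cdot\beta+N.$$

Equivalently,

$$\sum_i\big(k_i+p_i-\tfrac d2\big)=(1-\tfrac d2)(2g-2+N)+c_1\cdot\beta-1. \tag{7}$$

Together with the dilaton and divisor equations, this gives

$$\sum_{i=1}^N\langle\dots,Da_i,\dots\rangle+\langle a_1,\dots,a_N\rangle=\big\langle a_1,\dots,a_N,(1-\tfrac d2)z\mathbf 1+c_1\big\rangle. \tag{8}$$

Now put $a_i=t$ for $i>n$, and sum the string equation and (8) over $g,\beta,N$. The only terms of (5) and (6) not yet accounted for are the integrals over $\overline M_{0,3}(X,0)=X$ with last insertion $\mathbf 1$ or $c_1$. They give the terms containing $\delta_{n,2}$. ∎

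Condition (7) also holds with $q_i$ in place of $p_i$. Hence Sections 3 and 4 apply equally to $\bar\mu$.

For $r$-linear forms $B,B'$ on $H$, write

$$B\cdot B'=B(\phi_{\alpha_1},\dots,\phi_{\alpha_r})\,B'(\phi^{\alpha_1},\dots,\phi^{\alpha_r}).$$

A symbol $\bullet$ inside a bracket stands for $r$ open slots taking arguments in $H$.

**Lemma 2.** *Let $k\ge1$ be an integer, and let $a,b,c\in H[z]$.*

*(i) We have*

$$k\,\langle\!\langle za,b,c\rangle\!\rangle^{(k,0,-k)}=\sum_{r\ge1}\frac{(-\hbar)^{r-1}}{r!}\sum_{\substack{w\in\mathbb Z^r_{>0}\\|w|=k}}w_1\cdots w_r\;\langle\!\langle a,\bullet\rangle\!\rangle^{(-k,w)}\cdot\langle\!\langle b,c,\bullet\rangle\!\rangle^{(0,-k,w)} .$$

*(ii) The following bilinear form in $v,v'\in H$ is graded symmetric:*

$$T_k(v,v')=\sum_{r\ge1}\frac{(-\hbar)^{r-1}}{r!}\sum_{\substack{w\in\mathbb Z^r_{>0}\\|w|=k}}w_1\cdots w_r\;\langle\!\langle a,v,\bullet\rangle\!\rangle^{(0,-k,w)}\cdot\langle\!\langle b,v',\bullet\rangle\!\rangle^{(0,-k,w)} .$$

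*Proof.* (i) Let $x,l,y$ be the markings carrying $za,b,c$ respectively. Write the insertion at $x$ as
$$a(\psi_x)\,\bar\psi_x+a(\psi_x)(\psi_x-\bar\psi_x).$$

Apply (DR3) and (GW1) to the first summand. The markings carrying $t$ are distributed between the two parts in all ways, so the generating series multiply. The relation $g=g_1+g_2+r-1$ gives the factor $(-\hbar)^{r-1}$. In the first factor, replace the weights $(k,-w)$ by $(-k,w)$, using (DR2).

This gives every term on the right except those whose first factor is an integral over $\overline M_{0,2}(X,\beta_1)$. The second factor always has at least three markings, so no other term is missing. The missing terms have $r=1$ and $w_1=k$. By (GW2), they are exactly $k$ times the contribution of the second summand.

(ii) Put $v$ at $x$ and $v'$ at $y$. Put $a$ and $b$ at markings $l_1$ and $l_2$ of weight zero. The left side of (DR3) is the same for $l=l_1$ and $l=l_2$. Subtracting the two formulas cancels the terms with $l_1,l_2\in J$. Hence the sum of the terms with $l_1\in I$, $l_2\in J$ equals the sum of the terms with $l_2\in I$, $l_1\in J$.

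In these terms each part has at least three markings, so no unstable case arises. By (GW1), (DR2) and the symmetry of $\Delta$, the two sums give $T_k(v,v')$ and $T_k(v',v)$. ∎

## 4. Proof of Theorem A

### 4.1. Taking linear terms

The following elementary fact is well known; compare [BR].

**Lemma 3.** *For every polynomial $P(w_1,\dots,w_r)$ with $r\ge1$, there is a unique polynomial $\sigma_P$ such that*

$$\sigma_P(k)=\sum_{w\in\mathbb Z_{>0}^r,\ |w|=k}w_1\cdots w_r\,P(w)\qquad\text{for all integers }k\ge1 .$$

*It satisfies $\sigma_P(0)=0$.*

*Proof.* We may assume that $w_1\cdots w_rP=\prod w_i^{m_i}$, with all $m_i\ge1$. The sum is the coefficient of $x^k$ in

$$\prod_{i=1}^r\Big[\Big(x\frac{d}{dx}\Big)^{m_i}y\Big],\qquad y=\frac1{1-x}.$$

Since $x\,dy/dx=y^2-y$, this product is a linear combination of powers $y^j$ with $j\ge1$. The coefficient of $x^k$ in $y^j$ is $\binom{k+j-1}{j-1}$. This is a polynomial in $k$, and the formula is valid for all $k\ge0$. The product vanishes at $x=0$, so $\sigma_P(0)=0$. ∎

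Define $L(P)=\sigma_P'(0)$. This linear functional is invariant under permutations of the variables. It has two further properties.

- **(L1)** If $r=1$, then $L(P)=P(0)$. Indeed, $\sigma_P(k)=kP(k)$.
- **(L2)** If $P$ vanishes on the hyperplane $|w|=0$, then $L(P)=0$. Indeed, $P=|w|\,P_1$ for a polynomial $P_1$, so $\sigma_P=k\,\sigma_{P_1}$ is divisible by $k^2$.

A *family* is a sequence $G=(G^{(r)}(w))_{r\ge1}$, where $G^{(r)}(w)$ is an $r$-linear form on $H$ depending polynomially on $w=(w_1,\dots,w_r)$. Pair two families by

$$\{G,G'\}=\sum_{r\ge1}\frac{(-\hbar)^{r-1}}{r!}\,L\big(G^{(r)}\cdot G'^{(r)}\big).$$

Only finitely many $r$ contribute to each power of $\hbar$. We use the families

$$G_a^{(r)}(w)=\langle\!\langle a,\bullet\rangle\!\rangle^{(-|w|,w)},\qquad G_{b,c}^{(r)}(w)=\langle\!\langle b,c,\bullet\rangle\!\rangle^{(-|w|,0,w)}.$$

For any family $G$, define $\mu G$ by

$$(\mu G)^{(r)}(v_1,\dots,v_r)=\sum_{i=1}^rG^{(r)}(v_1,\dots,\mu v_i,\dots,v_r).$$

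**Proposition 4.** *For all $a,b\in H[z]$,*
$$\langle\!\langle Ka,b\rangle\!\rangle-\langle\!\langle a,Kb\rangle\!\rangle=\{G_a,\mu G_b\}.$$

*Proof.* Both sides of Lemma 2(i) are polynomials in $k$. We compare the coefficients of $k^1$. On the left we get $\langle\!\langle za,b,c\rangle\!\rangle$. On the right, the first factor is $G_a^{(r)}(w)$. The second factor is the polynomial $\langle\!\langle b,c,\bullet\rangle\!\rangle^{(0,-|w|,w)}$, which agrees with $G^{(r)}_{b,c}(w)$ on $|w|=0$. By (L2),

$$\langle\!\langle za,b,c\rangle\!\rangle=\{G_a,G_{b,c}\}. \tag{9}$$

By linearity, (9) also holds for $c=S$ and $c=E$.

First take $c=S$ and replace $b$ by $zb$. Equation (5) gives $G_{zb,S}=-G_b$. Applying (5) to the left side as well, we obtain

$$\langle\!\langle za,b\rangle\!\rangle+\langle\!\langle a,zb\rangle\!\rangle=\{G_a,G_b\}. \tag{10}$$

Next take $c=E$, and put $b'=(D+1)b$. By (6) and (4),

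$$\langle\!\langle za,b,E\rangle\!\rangle=-\langle\!\langle Ka,b\rangle\!\rangle-\langle\!\langle za,b'\rangle\!\rangle,\qquad G_{b,E}=-G_{b'}-\mu G_b-R.$$

Here $R^{(1)}(v)=(\rho b(0),v)$, and $R^{(r)}=0$ for $r\ge2$. By (L1), $\{G_a,R\}=\langle\!\langle a,\rho b(0)\rangle\!\rangle$. So (9) becomes

$$\langle\!\langle Ka,b\rangle\!\rangle+\langle\!\langle za,b'\rangle\!\rangle=\{G_a,G_{b'}\}+\langle\!\langle a,\rho b(0)\rangle\!\rangle+\{G_a,\mu G_b\}.$$

Apply (10) to $\{G_a,G_{b'}\}$. The terms $\langle\!\langle za,b'\rangle\!\rangle$ cancel, and $zb'+\rho b(0)=Kb$ by (4). ∎

### 4.2. The terms with several nodes cancel

**Proposition 5.** *For all $a,b\in H[z]$,*
$$\{G_a,\mu G_b\}=\langle\!\langle a,\phi_\alpha\rangle\!\rangle\langle\!\langle\mu\phi^\alpha,b\rangle\!\rangle.$$

*Proof.* By (L1), the term $r=1$ of the pairing equals the right side. Let $Z$ be the sum of the other terms. We show that $Z=0$.

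Consider the term with $r+1$ nodes, where $r\ge1$. It has $r+1$ summands, according to which node carries $\mu$. These summands differ by permutations of the variables, so $L$ takes the same value on each. Call the weight of the distinguished node $s$, and the other weights $w=(w_1,\dots,w_r)$. Then

$$Z=\sum_{r\ge1}\frac{(-\hbar)^r}{r!}L(P_r),$$

where $L$ is taken in all $r+1$ variables and

$$P_r(s,w)=\langle\!\langle a,\phi_\alpha,\bullet\rangle\!\rangle^{(-s-|w|,\,s,\,w)}\cdot\langle\!\langle b,\mu\phi^\alpha,\bullet\rangle\!\rangle^{(-s-|w|,\,s,\,w)} .$$

We sum over $w$ first, keeping $s$ as an indeterminate. By Lemma 3 there is a polynomial $V(s,u)$ such that, for all integers $u\ge1$,

$$u\,V(s,u)=\sum_{r\ge1}\frac{(-\hbar)^{r-1}}{r!}\sum_{w\in\mathbb Z^r_{>0},\ |w|=u}w_1\cdots w_r\,P_r(s,w). \tag{11}$$

For every integer $k\ge1$ we therefore have

$$\sum_{r\ge1}\frac{(-\hbar)^r}{r!}\sigma_{P_r}(k)=-\hbar\sum_{\substack{s,u\ge1\\ s+u=k}}s\,u\,V(s,u)=-\hbar\,\sigma_V(k).$$

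Hence $Z=-\hbar\,L(V)$.

Since (11) is a polynomial identity in $s$, we may evaluate it at negative $s$. Take $(s,u)=(-k,k)$ with $k\ge1$. The markings carrying $a$ and $b$ then have weight zero, and the right side of (11) is

$$\sum_\alpha T_k(\phi_\alpha,\mu\phi^\alpha).$$

This vanishes, because $T_k$ is graded symmetric by Lemma 2(ii), while $(1\otimes\mu)\Delta$ is graded antisymmetric.

Thus $V(-k,k)=0$ for all $k\ge1$, so $V$ vanishes on the line $s+u=0$. By (L2), $L(V)=0$. Hence $Z=0$. ∎

Propositions 4 and 5 prove Theorem A.

**Example.** Let $X=\mathbb P^1$, with point class $h$. Take $a=z\mathbf 1$, $b=h$, $t=0$, and the coefficient of $\hbar Q$ in (2). Write $\langle\cdots\rangle_{g,e}$ for a λ_g integral of genus $g$ and degree $e$. The identity says

$$\tfrac32\langle z^2\mathbf 1,h\rangle_{1,1}+2\langle zh,h\rangle_{1,1}-\tfrac32\langle z\mathbf 1,zh\rangle_{1,1}=\tfrac12\langle z\mathbf 1,\mathbf 1\rangle_{1,0}\,\langle h,h\rangle_{0,1}.$$

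Independently, the boundary expression for $\lambda_1$ gives $\langle\cdots\rangle_{1,e}=\frac1{12}\langle\cdots,\mathbf 1,h\rangle_{0,e}$. The left side is therefore $0+\frac16-\frac18=\frac1{24}$. The right side is $\frac12\cdot\frac1{12}\cdot1=\frac1{24}$.

## 5. Proof of Theorem B

The operator $K$ acts on $H((z^{-1}))$. Write an element of this space as

$$y=y_++\sum_{k\ge0}y_k(-z)^{-k-1},\qquad y_+\in H[z].$$

For $b=\sum b_kz^k\in H[z]$, put $\langle y\,|\,b\rangle=\sum_k(y_k,b_k)$. For $v\in H$ we have

$$K\big(v(-z)^{-k-1}\big)=(k-\mu)v\,(-z)^{-k}+\rho v\,(-z)^{-k-1}.$$

Since $\mu$ is skew-adjoint and $\rho$ is self-adjoint, it follows that

$$(Ky)_+=Ky_+-\mu y_0,\qquad \langle Ky\,|\,b\rangle=\langle y\,|\,Kb\rangle. \tag{12}$$

Define

$$f=\tilde t+\sum_{s\ge0}\langle\!\langle z^s\phi_\alpha\rangle\!\rangle\,\phi^\alpha(-z)^{-s-1},$$
$$\mathcal T=\big\{y:\ \langle y\,|\,b\rangle=\langle\!\langle y_+,b\rangle\!\rangle\text{ for all }b\in H[z]\big\}.$$

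In Givental's language, $f$ is a point on the graph of the differential of the λ_g potential, and $\mathcal T$ is the tangent space at that point.

**Proposition 6.** *We have $K\mathcal T\subset\mathcal T$ and $z^{-1}f\in\mathcal T$. Consequently, for all $n\ge-1$ and $b\in H[z]$,*

$$\big\langle\!\big\langle [K^{n+1}z^{-1}f]_+,\,b\big\rangle\!\big\rangle+\big\langle\!\big\langle [z^{-1}K^{n+1}b]_+\big\rangle\!\big\rangle+\big(t_0,\rho^{n+1}b(0)\big)=0. \tag{13}$$

*Proof.* Let $y\in\mathcal T$. Taking $b\in H$ in the definition of $\mathcal T$ gives $y_0=\langle\!\langle y_+,\phi_\alpha\rangle\!\rangle\phi^\alpha$. By (12) and Theorem A,

$$\langle Ky\,|\,b\rangle=\langle\!\langle y_+,Kb\rangle\!\rangle=\langle\!\langle Ky_+-\mu y_0,\,b\rangle\!\rangle=\langle\!\langle (Ky)_+,b\rangle\!\rangle .$$

So $Ky\in\mathcal T$.

Next, $[z^{-1}f]_+=S$, and the definition of $f$ gives

$$\langle z^{-1}f\,|\,b\rangle=-(t_0,b(0))-\langle\!\langle[b/z]_+\rangle\!\rangle. \tag{14}$$

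By the string equation, the right side of (14) equals $\langle\!\langle S,b\rangle\!\rangle$. So $z^{-1}f\in\mathcal T$.

It follows that $K^{n+1}z^{-1}f\in\mathcal T$. By (12), this means

$$\langle\!\langle [K^{n+1}z^{-1}f]_+,b\rangle\!\rangle=\langle z^{-1}f\,|\,K^{n+1}b\rangle.$$

Now use (14) and $(K^{n+1}b)(0)=\rho^{n+1}b(0)$ to obtain (13). ∎

It remains to expand (13). Since $[\mu,\rho]=\rho$, both $z$ and $\rho$ raise the eigenvalue of $z\partial_z+\mu$ by one. So, for $\mu v=\nu v$ and any $i\in\mathbb Z$,

$$K^{n+1}(z^{i-1}v)=\prod_{l=0}^{n}\big((i+\nu+l)z+\rho\big)\,z^{i-1}v=\sum_{j=0}^{n+1}[i+\nu]^n_j\,z^{i+n-j}\rho^jv. \tag{15}$$

Take $b=z^mv$ in (13).

- The part $\tilde t$ of $f$ gives the first line of (3), by (15) with $i\ge0$.
- The negative part of $f$ gives the second line, by (15) with $i=-s-1$ and $\mu\phi^\alpha=-\mu_\alpha\phi^\alpha$.
- The last two terms of (13) give the third line, by (15) with $i=m+1$.

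Thus (13) says exactly that $\Theta_{n,m}(v)=0$. This proves Theorem B. ∎

## 6. Further results

### 6.1. Homogeneous cohomological field theories

Let $\Omega$ be a cohomological field theory with flat unit $\mathbf 1$ on a finite-dimensional space $H$. Suppose it is homogeneous in the following sense. There are a number $d$, an even vector $\xi\in H$, and an even skew-adjoint operator $\mu$ with $\mu\mathbf 1=-\frac d2\mathbf 1$, such that

$$\begin{aligned}&\mathrm{Deg}\,\Omega_{g,N}(v_1,\dots,v_N)+\pi_*\Omega_{g,N+1}(v_1,\dots,v_N,\xi)\\&\qquad=\sum_i\Omega_{g,N}(\dots,\mu v_i,\dots)+\tfrac d2(2g-2+N)\,\Omega_{g,N}(v_1,\dots,v_N).\end{aligned} \tag{16}$$

Here $\mathrm{Deg}$ multiplies a class by half its cohomological degree. Let $\rho$ be multiplication by $\xi$ in the Frobenius algebra defined by $\Omega_{0,3}$. Define the brackets by integrating $\lambda_g\,\Omega_{g,N}\prod\bar\psi_i^{k_i}$ over $\overline M_{g,N}$, for $2g-2+N>0$.

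**Theorem C.** *Identities (2) and (13) hold for every such $\Omega$.*

*Proof.* Lemma 2 follows from (DR3) and the two gluing axioms. There are no unstable terms, so (GW2) is not needed.

In Lemma 1, replace $c_1$ by $\xi$. The string and dilaton equations follow from the unit axiom. It remains to prove (8).

For $k\ge1$ we have $\bar\psi_i^k=\pi^*\bar\psi_i^k+\delta_i\,\pi^*\bar\psi_i^{k-1}$, where $\delta_i$ is the $i$-th section of $\pi$. Hence $\langle a_1,\dots,a_N,\xi\rangle$ is the sum of $\sum_i\langle\dots,\rho[a_i/z]_+,\dots\rangle$ and the corresponding integral of $\pi_*\Omega_{g,N+1}(\dots,\xi)$. Now integrate (16) against $\mathrm{DR}_g(A)\prod\bar\psi_i^{k_i}$. In this integral $\mathrm{Deg}$ acts by $2g-3+N-\sum k_i$, and the result is (8).

Section 4 and Proposition 6 use only Lemmas 1–3, the string equation, and the adjointness properties of $\mu$ and $\rho$. They therefore apply unchanged. ∎

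### 6.2. Reconstruction

Return to a variety $X$. Call an insertion $z^k\gamma$, with $\gamma\in H^{p,q}$, *basic* if $k=0$ or $p=q=\frac d2-k$.

**Corollary D.** *The λ_g integrals of $X$ are determined recursively by those in which all insertions but at most one are basic. In particular, if $d$ is odd or $d=0$, they are determined by the integrals with ψ-classes at one marking only.*

*Proof.* Consider an integral of genus $g$ and class $\beta$, with insertions $z^{k_i}\gamma_i$ for $1\le i\le n$. Fix an ample class on $X$. We use lexicographic induction on

$$(g,\ \deg\beta,\ n,\ k_1+\dots+k_{n-1}).$$

Suppose one of the first $n-1$ insertions, say $z^k\gamma$, is not basic. Then $k\ge1$. For at least one of the gradings $\mu,\bar\mu$, the eigenvalue $\nu$ of $\gamma$ satisfies $k+\nu\ne0$. For that grading,

$$(k+\nu)z^k\gamma=K(z^{k-1}\gamma)-z^{k-1}\rho\gamma .$$

Apply (2) with $a=z^{k-1}\gamma$ and $b=z^{k_n}\gamma_n$, and extract the coefficient corresponding to $g$, $\beta$ and the other insertions. This expresses the given integral through integrals with smaller $k_1+\dots+k_{n-1}$, and through products of two integrals.

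If one factor of such a product has the full genus $g$ and class $\beta$, then the other has genus zero and class zero. The latter needs at least three markings, so the former has fewer than $n$. Every factor therefore comes earlier in the induction. ∎

### 6.3. The class $\lambda_g\lambda_{g-1}$ with a target

For $g\ge1$, let $[\![\cdots]\!]_g$ be the genus-$g$ generating series of $X$ with $\lambda_g\lambda_{g-1}$ in place of $\lambda_g$. Let $\langle\!\langle\cdots\rangle\!\rangle_0$ be the genus-zero series. Put $K'=K-\frac z2$.

**Corollary E.** *For every smooth projective $X$, every $g\ge1$ and all $a,b\in H[z]$,*

$$\begin{aligned}[\![K'a,b]\!]_g-[\![a,K'b]\!]_g={}&[\![a,\phi_\alpha]\!]_g\,\langle\!\langle(\mu+\tfrac12)\phi^\alpha,b\rangle\!\rangle_0\\&+\langle\!\langle a,\phi_\alpha\rangle\!\rangle_0\,[\![(\mu-\tfrac12)\phi^\alpha,b]\!]_g .\end{aligned}$$

*Proof.* Apply Theorem A to $Y=X\times\mathbb P^1$ in the curve classes $(\beta,0)$, with $a,b,t$ pulled back from $X$. Let $h$ be the point class of $\mathbb P^1$, and let $\mathbb E$ be the Hodge bundle. The virtual class is

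$$e(\mathbb E^\vee\boxtimes T_{\mathbb P^1})\cap\big([\overline M_{g,N}(X,\beta)]^{\rm vir}\times[\mathbb P^1]\big);$$

see [Be2] or [W, §3]. For $g\ge1$, Mumford's relation $\lambda_g^2=0$ gives

$$\lambda_g\,e(\mathbb E^\vee\boxtimes T_{\mathbb P^1})=2(-1)^{g-1}h\,\lambda_g\lambda_{g-1}.$$

So a bracket of $Y$ with no factor $h$ vanishes in genus zero, and equals $2(-1)^{g-1}[\![\cdots]\!]_g$ in genus $g\ge1$. A bracket with exactly one factor $h$ equals $\langle\!\langle\cdots\rangle\!\rangle_0$ in genus zero, and vanishes in positive genus.

The grading of $Y$ is $\mu-\frac12$ on $H$ and $\mu+\frac12$ on $hH$. In particular $K_Ya=K'a+2ha$. Take the coefficient of $\hbar^g$ in (2) and divide by $2(-1)^{g-1}$. ∎

For $X=\mathrm{pt}$ and positive exponents, the right side vanishes for dimension reasons. Corollary E then says that $\prod(2k_i-1)!!\int\psi_1^{k_1}\cdots\psi_n^{k_n}\lambda_g\lambda_{g-1}$ is the same for all positive exponents with sum $g-2+n$. Up to normalization, this is Faber's intersection number formula, proved for example in [LX, BS]. Corollary E extends it to all targets.

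## References

[Be1] K. Behrend, *Gromov–Witten invariants in algebraic geometry*, Invent. Math. 127 (1997).

[Be2] K. Behrend, *The product formula for Gromov–Witten invariants*, J. Algebraic Geom. 8 (1999).

[Bu] A. Buryak, *Double ramification cycles and integrable hierarchies*, Comm. Math. Phys. 336 (2015).

[BR] A. Buryak, P. Rossi, *Double ramification cycles and quantum integrable systems*, Lett. Math. Phys. 106 (2016).

[BS] A. Buryak, S. Shadrin, *A new proof of Faber's intersection number conjecture*, arXiv:0912.5115.

[BSSZ] A. Buryak, S. Shadrin, L. Spitz, D. Zvonkine, *Integrals of ψ-classes over double ramification cycles*, Amer. J. Math. 137 (2015); arXiv:1211.5273.

[CGT] T. Coates, A. Givental, H.-H. Tseng, *Virasoro constraints for toric bundles*, Forum Math. Pi 12 (2024).

[FP] C. Faber, R. Pandharipande, *Hodge integrals, partition matrices, and the λ_g conjecture*, Ann. of Math. 157 (2003); arXiv:math/9908052.

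[GP] E. Getzler, R. Pandharipande, *Virasoro constraints and the Chern classes of the Hodge bundle*, Nuclear Phys. B 530 (1998).

[Gi1] A. Givental, *Gromov–Witten invariants and quantization of quadratic Hamiltonians*, Mosc. Math. J. 1 (2001).

[Gi2] A. Givental, *Symplectic geometry of Frobenius structures*, in Frobenius Manifolds, Vieweg, 2004.

[GJV] I. Goulden, D. Jackson, R. Vakil, *A short proof of the λ_g-conjecture without Gromov–Witten theory*, arXiv:math/0604297.

[GWY] S. Guo, L. Wu, L. You, *Virasoro operators for relative Gromov–Witten theory*, arXiv:2611.30566.

[JPPZ] F. Janda, R. Pandharipande, A. Pixton, D. Zvonkine, *Double ramification cycles on the moduli spaces of curves*, Publ. Math. IHÉS 125 (2017).

[JT] Y. Jiang, H.-H. Tseng, *On Virasoro constraints for orbifold Gromov–Witten theory*, Int. Math. Res. Not. (2010).

[KM] M. Kontsevich, Yu. Manin, *Relations between the correlators of the topological sigma-model coupled to gravity*, Comm. Math. Phys. 196 (1998).

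[LLZ] C.-C. M. Liu, K. Liu, J. Zhou, *Mariño–Vafa formula and Hodge integral identities*, J. Algebraic Geom. 15 (2006).

[LX] K. Liu, H. Xu, *A proof of the Faber intersection number conjecture*, arXiv:0803.2204.

[OP] A. Okounkov, R. Pandharipande, *Virasoro constraints for target curves*, Invent. Math. 163 (2006).

[S] P. Spelier, *Polynomiality of the double ramification cycle*, arXiv:2401.17421.

[T] C. Teleman, *The structure of 2D semi-simple field theories*, Invent. Math. 188 (2012).

[W] X. Wang, *Hodge integrals and λ_g conjecture with target varieties*, arXiv:2412.05287.
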